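\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand\grad{\operatorname{grad}}
\newcommand\vol{\operatorname{vol}}
\newcommand\lct{\operatorname{lct}}

\begin{document}

\title{On complete hyper-K\"ahler metrics on cotangent manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} The cotangent manifold of a real-analytic K\"ahler
manifold $M$ carries, near its zero section, the hyper-K\"ahler metric
of Feix and Kaledin. We ask when this metric extends to a complete one.
We prove a sharp Schwarz lemma for the moment map of the circle action
and deduce that completeness forces the holomorphic sectional curvature
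of $M$ to be non-negative. For $M$ compact, we show that completeness is
equivalent to properness of the moment map and forces the tangent bundle
of $M$ to be nef. Hence a compact simply connected complex manifold is
the base of such a complete metric if and only if it is a flag manifold,
in dimension at most five and in every dimension in which the
Campana--Peternell conjecture holds. Over compact Riemann surfaces we
determine all the complete metrics.

\section{Introduction}

{\bf Motivation.} In \cite{david}, David builds complex structures on a
cotangent manifold $T^*M$ out of a generalized complex structure and a
connection on $M$. Her model is the hyper-K\"ahler structure on the
cotangent manifold of a special K\"ahler manifold \cite{acd}. This
structure is defined on all of $T^*M$, but it is complete only in the
trivial case, because a complete special K\"ahler manifold is flat
\cite{lu}. For an arbitrary K\"ahler manifold, the construction of
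\cite{david} still gives the canonical complex structure of $T^*M$. Feix
\cite{feix} and Kaledin \cite{kaledin} proved that, if the metric of $M$
is real-analytic, this complex structure is part of a canonical
hyper-K\"ahler structure, whose metric is invariant under the rotation
of the fibres. In general it exists only near the zero section. The
basic global problem is to decide for which $M$ it extends to a complete
metric.

Complete examples exist over flat manifolds, over projective spaces
\cite{calabi} and, more generally, over all flag manifolds
\cite{biquard,kovalev}. Few obstructions are known. Those for Riemann
surfaces go back to Feix (Theorem B of \cite{feix}; see also
\cite{hitchin}). Bielawski observed that $TM$ is nef if the moment map
of the circle action is proper. Abasheva \cite{abasheva}, who reports
this observation, used it to show that completeness implies nefness when
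$M$ is a compact K\"ahler quotient of a vector space. In the other
direction, Greb and Wong \cite{gw} suggested that non-negative
bisectional curvature should suffice for completeness. The Riemannian
prototype of the problem is the theorem of Lempert and Sz\H{o}ke
\cite{ls}, that a metric with an entire Grauert tube has non-negative
sectional curvature.

We prove the hyper-K\"ahler counterpart of the Lempert--Sz\H{o}ke
theorem, and we show that completeness implies nefness for every compact
$M$, with no assumption on the curvature or the volume growth of $T^*M$.
This reduces the determination of the simply connected compact bases, as
complex manifolds, to the Campana--Peternell conjecture \cite{cp}, which
predicts that a Fano manifold with nef tangent bundle is a flag
manifold. We do not prove that conjecture, and we classify the metrics
themselves only over Riemann surfaces.\\

{\bf Structure of the paper.} In Section \ref{basic} we fix the setting
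and compute traces of Hessians along quaternionic lines. The curvature
of a hyper-K\"ahler manifold does not contribute to such traces. This
fact also underlies the comparison theorems of Kong, Li and Zhou
\cite{klz}.

In Section \ref{schwarz-section} we prove that the moment map $\mu$ of a
complete metric satisfies $|\grad\mu|^2\leq 2\mu$, and we give a sharp
version for tubes $\{\mu<c\}$ (see Theorem \ref{schwarz}). The argument
follows the pattern of the Ahlfors lemma and of the Cheng--Yau gradient
estimate \cite{cy}, with the Laplacian replaced by the trace along the
quaternionic line of $\grad\mu$. We deduce that the holomorphic
sectional curvature of $M$ is at least $-1/c$ if the tube $\{\mu<c\}$
exists, and is non-negative in the complete case (see Theorem
\ref{curvature}). We claim no novelty for this sign condition when $M$
is a Riemann surface, or a K\"ahler quotient of a flat space.

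Section \ref{compact} contains our main result: over a compact manifold
$M$, completeness is equivalent to properness of $\mu$, and it implies
that $TM$ is nef (see Theorem \ref{main-thm} and Corollary
\ref{classification}). The difficulty is to exclude a collapsing end on
which $\mu$ stays bounded. We encode the metric by plurisubharmonic
functions on $\mathbb P(T^*M)$. The Schwarz lemma and the contact
structure of $\mathbb P(T^*M)$ give a strict bound on their
singularities (see Proposition \ref{key}). This bound makes the volume
of the end decay too fast for a complete Ricci-flat metric. Here we rely
on a theorem of Jonsson--Musta\c{t}\u{a} \cite{jm} and Xu \cite{xu}.

In Section \ref{curves} we show that over a compact Riemann surface the
only complete metrics are the flat ones, the Eguchi--Hanson metrics and
the two-centre Taub--NUT metrics (see Theorem \ref{dim-one}). In
particular, the suggestion of \cite{gw} does not hold.

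\section{Rotation potentials}\label{basic}

Throughout, $(X,g,I,J,K)$ is a connected hyper-K\"ahler manifold of real
dimension $4n$, with $K=IJ$. We write $\omega_I=g(I\cdot,\cdot)$,
similarly for $J$ and $K$, and $\Omega=\omega_J+i\omega_K$. The
curvature is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, and
$R(Y,Z,V,W)=g(R(Y,Z)V,W)$. The holomorphic sectional curvature of a unit
vector $Y$ is $H(Y)=R(Y,IY,IY,Y)$. Finally, $d^cf=-df\circ I$.

\subsection{Feix--Kaledin domains}

\begin{defn} A rotation potential on $X$ is a smooth function $\mu$
whose Hessian $S=\nabla\grad\mu$ satisfies
\begin{equation}\label{rotation}
SI=IS,\quad SJ+JS=J .
\end{equation}
\end{defn}

Given $\mu$, we always write
$$
\mathcal E=\grad\mu,\quad \xi=I\mathcal E,\quad F=|\xi|^2 .
$$
Since $\nabla\xi=IS$ and $L_\xi J=-I(SJ+JS)$, the relations
(\ref{rotation}) say that $\xi$ is an $I$-holomorphic Killing field with
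$L_\xi\Omega=i\Omega$. Its moment map is $\mu$. Note that
$\Delta\mu=\operatorname{tr}S=2n$.

Let $(M,g_M)$ be a connected real-analytic K\"ahler manifold of complex
dimension $n$, with K\"ahler form $\omega_M$. We identify $M$ with the
zero section of $\pi:T^*M\to M$.

\begin{defn} A Feix--Kaledin domain over $M$ is an open neighbourhood
$X\subset T^*M$ of $M$, stable under multiplication by complex numbers
of modulus at most one, together with a hyper-K\"ahler structure such
that:

i) $I$ and $\Omega$ are the canonical complex structure and the
canonical holomorphic symplectic form;

ii) $g$ is invariant under $v\mapsto e^{i\vartheta}v$ and restricts to
$g_M$ on $M$.
\end{defn}

By \cite{feix,kaledin}, such domains exist, and the germ of $g$ along
$M$ is determined by $g_M$ up to isometry. Let $\mathcal E$ be the Euler
field of $T^*M$, so that $\xi=I\mathcal E$ generates the circle action.
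The form $g(\mathcal E,\cdot)=-i_\xi\omega_I$ is closed and vanishes
along $M$, onto which $X$ retracts. Hence $\mathcal E=\grad\mu$ for a
unique rotation potential $\mu$ vanishing on $M$. It increases along the
rays of $T^*M$, so $\mu>0$ on $X\setminus M$.

We say that the domain has radius $c\in(0,\infty]$ if $\mu$ is a proper
map from $X$ to $[0,c)$. If $M$ is compact, domains of small radius
always exist.

\subsection{Traces along quaternionic lines}

A unit vector $e$ spans a quaternionic line $\ell$, with orthonormal
basis $(e_0,\dots,e_3)=(e,Ie,Je,Ke)$. For a function $f$ we put
$$
\Delta_\ell f=\sum_{j=0}^3\nabla^2f(e_j,e_j).
$$

\begin{lem}\label{trace} For any tangent vector $Y$, we have
$\sum_jR(Y,e_j,e_j,Y)=0$.
\end{lem}

\begin{proof} By the K\"ahler identities for $I$, the sum equals
$$
R(Y,IY,Ie,e)+R(Y,IY,IJe,Je).
$$
The two terms cancel, because $IJe=-JIe$ and $R(Y,IY)$ commutes with
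$J$.
\end{proof}

\begin{lem}\label{comparison} Let $X$ be complete and let $\rho$ be the
distance from a fixed point $o$. Near any $x\in X$ there is a smooth
function $E\geq\rho^2$ such that, at $x$,
$$
E=\rho^2,\quad |\grad E|=2\rho,\quad \Delta_\ell E=8
$$
for every quaternionic line $\ell\subset T_xX$.
\end{lem}

\begin{proof} Let $\gamma:[0,1]\to X$ be a minimizing geodesic from $o$
to $x$. Extend a small vector $Y\in T_xX$ to a parallel field $Y(t)$
along $\gamma$. Put $\gamma_Y(t)=\exp_{\gamma(t)}(tY(t))$ and
$E(\exp_xY)=\int_0^1|\dot\gamma_Y|^2dt$. Then $E\geq\rho^2$, with
equality at $x$. The variation formulas give, at $x$,
$$
dE(Y)=2g(\dot\gamma(1),Y),\quad
\nabla^2E(Y,Y)=2\int_0^1\big(|Y|^2-t^2R(\dot\gamma,Y,Y,\dot\gamma)\big)dt .
$$
Parallel transport preserves quaternionic lines, so Lemma \ref{trace}
applies.
\end{proof}

\begin{lem}\label{bochner} Let $\mu$ be a rotation potential. Then
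$\Delta_\ell\mu=2$ for every $\ell$. At a point where $F>0$, let
$e=\mathcal E/\sqrt F$, $s=g(Se,e)$ and let $\ell$ be the line of $e$.
Then
\begin{equation}\label{boch}
e(F)=2s\sqrt F,\quad \Delta_\ell F\geq 8s^2-8s+4 .
\end{equation}
\end{lem}

\begin{proof} For any unit vector $e$, with $s=g(Se,e)$, the relations
(\ref{rotation}) show that the numbers $g(Se_j,e_j)$ are $s,s,1-s,1-s$.
Their sum is $2$. The first relation in (\ref{boch}) follows from
$\grad F=2S\mathcal E$. Since $\xi$ is a Killing field,
\begin{equation}\label{killing}
\nabla_Y(\nabla\xi)=R(Y,\xi),\quad
\nabla^2F(Y,Y)=2|SY|^2-2R(\xi,Y,Y,\xi).
\end{equation}
By Lemma \ref{trace},
$\Delta_\ell F=2\sum_j|Se_j|^2\geq 4s^2+4(1-s)^2$.
\end{proof}

\section{A Schwarz lemma and the curvature of the base}\label{schwarz-section}

The first main result is the following estimate.

\begin{thm}\label{schwarz} Let $\mu\geq0$ be a rotation potential on $X$.

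i) If $\mu$ is a proper map from $X$ to $[0,c)$, where $0<c\leq\infty$,
then
$$
|\grad\mu|^2\leq 2\mu+\frac{\mu^2}{c-\mu},
$$
the last term being zero for $c=\infty$.

ii) If $X$ is complete, then $|\grad\mu|^2\leq2\mu$.
\end{thm}

\begin{proof} In both parts $\delta>0$ and $\nu=\mu+\delta$.

i) Fix $b$ with $\delta<b<c$. On $(0,b)$, the function
$f(y)=2y+y^2/(b-y)$ satisfies
\begin{equation}\label{ode}
f'\geq2,\quad ff''=2(f'-1)(f'-2).
\end{equation}
The set $\{\nu<b\}$ is relatively compact, and $F/f(\nu)$ tends to zero
at its boundary. Suppose that the maximum $T$ of $F/f(\nu)$ is larger
than $1$. At a maximum point, $F-Tf(\nu)$ attains its maximum value
zero, and $F>0$. We use Lemma \ref{bochner} there. The derivative along
$e$ gives $s=Tf'/2$. The trace along $\ell$ and (\ref{ode}) give
\begin{align*}
0&\geq 8s^2-8s+4-2Tf'-T^2ff''\\
&=(T-1)(6Tf'-4T-4)\geq(T-1)(8T-4)>0 .
\end{align*}
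Therefore $F\leq f(\nu)$. We let $\delta\to0$ and $b\to c$.

ii) Fix $o\in X$, $t>1$ and $L>0$, and let
$\varepsilon=\min\{\frac1{10},\frac{t-1}2\}$. On the ball $\{\rho<L\}$
put
$$
\eta=\frac{L^2}{\varepsilon^2(L^2-\rho^2)^2}.
$$
We claim that $F\leq t(2\nu+\eta\nu^2)$. Otherwise the quotient
$F/(2\nu+\eta\nu^2)$, which tends to zero at the boundary, has a maximum
$T>t$ at some point $x$. In the definition of $\eta$ we replace $\rho^2$
by the function $E$ of Lemma \ref{comparison}. Then $\eta$ is smooth
near $x$, the function $F-T(2\nu+\eta\nu^2)$ still has the local maximum
zero at $x$, and at this point
$$
|\grad\eta|\leq4\varepsilon\eta^{3/2},\quad
\Delta_\ell\eta\leq40\varepsilon^2\eta^2 .
$$
Put $y=\eta\nu$, so that $F=T\nu(2+y)$ at $x$. The derivative along $e$
gives
$$
s=T(1+y)+\sigma,\quad \sigma=\frac{T\nu^2e(\eta)}{2\sqrt F},\quad
|\sigma|\leq2\varepsilon Ty .
$$
Moreover,
\begin{align*}
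T\Delta_\ell(2\nu+\eta\nu^2)
&=T\big(4+4y+2\eta F+4\nu\sqrt F\,e(\eta)+\nu^2\Delta_\ell\eta\big)\\
&\leq4T(1+y)+2T^2y(2+y)+8T(2+y)\sigma+40\varepsilon^2Ty^2 .
\end{align*}
We subtract this from the inequality in (\ref{boch}) and drop the term
$8\sigma^2$. We obtain
\begin{align*}
0&\geq4(T-1)(2T-1)+12T(T-1)y+6T^2y^2+8\sigma(Ty-1)-40\varepsilon^2Ty^2\\
&\geq4(T-1)(2T-1)+\big(12(T-1)-16\varepsilon\big)Ty
+(6-16\varepsilon-40\varepsilon^2)T^2y^2 .
\end{align*}
The last expression is positive, which proves the claim. At $o$ the
claim reads $F\leq t(2\nu+\nu^2/(\varepsilon L)^2)$. We let
$L\to\infty$, then $t\to1$ and $\delta\to0$.
\end{proof}

\begin{cor}\label{lipschitz} On a complete Feix--Kaledin domain the
function $\sqrt{2\mu}$ is $1$-Lipschitz, and the domain is the whole of
$T^*M$. A Feix--Kaledin domain of infinite radius is complete.
\end{cor}

\begin{proof} In both cases $F\leq2\mu$, so $\sqrt{2\mu}$ is
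$1$-Lipschitz. If it is also proper, closed bounded sets are compact.
Along an integral curve of $\mathcal E$ we have $\dot\mu=F\leq2\mu$, so
the curve has finite length in finite positive time. A complete domain
is therefore stable under all dilations.
\end{proof}

We now read off the curvature of $M$ from the fourth-order term of the
estimate.

\begin{thm}\label{curvature} Let $\mu$ satisfy the hypothesis of Theorem
\ref{schwarz} i), or that of Theorem \ref{schwarz} ii), in which case we
put $c=\infty$. Then every component of $\mu^{-1}(0)$ is a K\"ahler
submanifold of $(X,I)$ with $H\geq-1/c$. In particular:

i) if $M$ has a Feix--Kaledin domain of radius $c$, then $H\geq-1/c$ on
$M$;

ii) if $M$ (compact or not) has a complete Feix--Kaledin domain, then
$H\geq0$ on $M$.
\end{thm}

\begin{proof} A component of $\mu^{-1}(0)$ is a component of the zero
set of $\xi$. Hence it is totally geodesic and complex, with tangent
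space $\ker S$. Let $Z\in\ker S$ be a unit vector and $Y=JZ$. Then
$SY=Y$ by (\ref{rotation}), and $H(Y)=H(Z)=:H$. Along
$\gamma(t)=\exp(tY)$ the field $\xi$ is a Jacobi field with $\xi(0)=0$
and $\xi'(0)=IY$. In a parallel frame,
$$
\xi=tIY-\frac{t^3}6R(IY,Y)Y+O(t^4).
$$
Since $(\mu\circ\gamma)'=g(\xi,I\dot\gamma)$, we get
$$
F=t^2-\frac H3t^4+O(t^5),\quad \mu=\frac{t^2}2-\frac H{24}t^4+O(t^5).
$$
Thus $F-2\mu=-H\mu^2+O(t^5)$, and Theorem \ref{schwarz} gives
$-H\leq1/c$.
\end{proof}

\begin{exa}{\rm Let $M$ be a compact Riemann surface of constant
curvature $k$. Its Feix--Kaledin metric is (see \cite{calabi,hitchin})
$$
g=(1+k\mu)g_M+\frac{d\mu^2}F+F\alpha^2,\quad F=\frac{\mu(2+k\mu)}{1+k\mu},
$$
where $\alpha$ is the connection form of the unit cotangent bundle. For
$k=-1/c$ this is a domain of radius $c$, and Theorems \ref{schwarz} and
\ref{curvature} are equalities. Products with flat tori show that both
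theorems are sharp in every dimension.}
\end{exa}

\section{Complete metrics over compact manifolds}\label{compact}

In Subsections \ref{reduced} and \ref{singularities}, $M$ is compact and
$X=T^*M$ is a complete Feix--Kaledin domain. Our aim is to prove that
$\mu$ is proper.

\subsection{The reduced potentials}\label{reduced}

Let $P=\mathbb P(T^*M)$ be the bundle of lines, of dimension $d=2n-1$,
and let $p:X\setminus M\to P$ be the projection. Put $u(v)=\log|v|$,
where the norm comes from $g_M$. Then $dd^cu=p^*\zeta$ for a smooth form
$\zeta$ representing $2\pi c_1(\mathcal O_P(1))$. By definition, $TM$ is
nef if $[\zeta]$ lies in the closure of the K\"ahler cone of $P$.

We have $L_{\mathcal E}\omega_I=dd^c\mu$. Integration along the flow of
$\mathcal E$ gives
$$
\omega_I=\pi^*\omega_M+dd^c\varphi,\quad
\varphi(v)=\int_0^1\mu(tv)\frac{dt}t .
$$
On a fibre of $p$, the function $\varphi$ depends only on $u$, with
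$\partial_u\varphi=\mu$ and $\partial_u\mu=F>0$. For $c>0$ we consider
its Legendre transform, as in \cite{kiselman,bg}:
$$
\varphi_c(q)=\inf_{p^{-1}(q)}(\varphi-cu),\quad q\in P .
$$
Let $O_c=p(\mu^{-1}(c))$. This set is open. Over $q\in O_c$ the level
$\mu=c$ is a circle $u=u_c(q)$, where $u_c$ is smooth, and the infimum
is attained on this circle. Hence
\begin{equation}\label{tangent}
\varphi_b\leq\varphi_c+(c-b)u_c\quad\mbox{on }O_c,\quad\forall\, b>0 .
\end{equation}

We also need local versions. Let $U\subset P$ be a small connected open
set, $v_0$ a holomorphic section of $p$ over $U$, and $\chi$ a potential
for the pull-back of $\omega_M$ to $U$. Put
$$
\psi_c=\chi+\varphi_c+c\log|v_0|,\quad \tilde u_c=u_c-\log|v_0|,\quad
\theta=v_0^*(i_{\mathcal E}\Omega).
$$
Then (\ref{tangent}) holds for $\psi$ and $\tilde u$ as well. At the
point $tv_0$ the tautological form $i_{\mathcal E}\Omega$ equals
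$t\theta$. Its differential is $\Omega$, so the holomorphic form
$\theta\wedge(d\theta)^{n-1}$ has no zeros.

\begin{lem}\label{potentials} For every $c>0$ the following hold.

i) $\psi_c$ is plurisubharmonic and not identically $-\infty$. It is
concave in $c$. On $U\setminus O_c$ we have $\psi_{c+1}=-\infty$.

ii) On $O_c$, the form $\omega_c=\omega_M+c\zeta+dd^c\varphi_c$, locally
equal to $dd^c\psi_c$, is a K\"ahler form, and
\begin{equation}\label{contact-bound}
\omega_c(Y,IY)\geq\frac{e^{2\tilde u_c}}{2c}\,|\theta(Y)|^2 .
\end{equation}
\end{lem}

\begin{proof} i) The function $\mu$ is unbounded. Indeed, otherwise
$\mu-\rho^2/8$ would have a maximum, at which Lemmas \ref{comparison}
and \ref{bochner} would give $2-1\leq0$. Hence $O_c\neq\emptyset$. Now
$\psi_c$ is the infimum over $t\in\mathbb C^*$ of
$\chi+\varphi(tv_0)-c\log|t|$. This function is plurisubharmonic and
independent of $\arg t$. By Kiselman's minimum principle
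\cite{kiselman}, $\psi_c$ is plurisubharmonic or identically $-\infty$.
The second case is excluded, since $P$ is connected and $\varphi_c$ is
finite on $O_c$. An infimum of affine functions of $c$ is concave. Over
$q\notin O_c$ we have $\partial_u\varphi<c$, so
$\varphi_{c+1}(q)=-\infty$.

ii) The function $\varphi-cu-p^*\varphi_c$ and its differential vanish
along $\mu^{-1}(c)$. Hence $p^*\omega_c$ and $\omega_I$ have the same
restriction to $\mu^{-1}(c)$. Lift $Y$ to a vector $\hat Y$ at a point
of this level, orthogonal to $\mathcal E$ and $\xi$. Then
$\omega_c(Y,IY)=|\hat Y|^2$, and
$$
e^{2\tilde u_c}|\theta(Y)|^2=|\Omega(\mathcal E,\hat Y)|^2
=g(J\mathcal E,\hat Y)^2+g(K\mathcal E,\hat Y)^2\leq F|\hat Y|^2 .
$$
Finally, $F\leq2c$ by Theorem \ref{schwarz}.
\end{proof}

The function $q\mapsto\sup_{p^{-1}(q)}\mu$ is positive and lower
semicontinuous. It therefore has a minimum $c_0\in(0,\infty]$. For
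$c<c_0$ we have $O_c=P$, so that $\varphi_c$ is smooth and
$\{\mu\leq c\}$ is compact. Thus $\mu$ is proper if $c_0=\infty$.

\subsection{The singularities of the reduced potentials}\label{singularities}

For a plurisubharmonic function $\psi$, the log canonical threshold
$\lct_q(\psi)$ is the supremum of the numbers $\lambda>0$ such that
$e^{-2\lambda\psi}$ is integrable near $q$. It is computed by a
quasi-monomial valuation, in the following sense.

\begin{thm}\cite{jm,xu}\label{jmx} Let $\psi\not\equiv-\infty$ be
plurisubharmonic on a connected complex manifold $U$ of dimension $d$,
and suppose that $\lambda=\lct_q(\psi)$ is finite for some $q\in U$.
Then there are a holomorphic map $h$ from a polydisc centred at
$0\in\mathbb C^d$ to $U$, whose Jacobian is a unit times
$z_1^{k_1}\cdots z_r^{k_r}$ (with $1\leq r\leq d$ and $k_i\geq0$), and
real numbers $w_1,\dots,w_r>0$, such that
$$
\psi\circ h\leq\frac A\lambda\max_{i\leq r}\frac{\log|z_i|}{w_i}+O(1),
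\quad A=\sum_{i\leq r}w_i(k_i+1).
$$
\end{thm}

Jonsson and Musta\c{t}\u{a} obtain this in the proof of Theorem D of
\cite{jm}, assuming an algebraic conjecture on graded sequences of
ideals. That conjecture is Theorem 1.1 of \cite{xu}.

Given weights $w_1,\dots,w_d>0$ and $\tau\geq0$, we denote by
$\mathbb T_\tau$ the torus $\{|z_i|=e^{-w_i\tau},\ i\leq d\}$. The weight
of a monomial $z^m$ is $\sum w_im_i$. The next lemma is the step where
the contact condition enters.

\begin{lem}\label{monomial} Let $U$ and $\theta$ be as in Subsection
\ref{reduced}, and let $\psi\not\equiv-\infty$ be plurisubharmonic on
$U$, with $\lct_q(\psi)\leq n$ for some $q$. Then there are a
holomorphic map $h$, generically of maximal rank, from a neighbourhood
of the closed unit polydisc of $\mathbb C^d$ to $U$, weights
$w_1,\dots,w_d>0$ and a number $a>0$, such that:

i) $\psi\circ h\leq-a\tau+O(1)$ on $\mathbb T_\tau$, as $\tau\to\infty$;

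ii) the Taylor series of
$G=(h^*\theta)\big(\sum_{i\leq d}w_iz_i\partial_i\big)$ contains a
monomial of weight at most $a$.
\end{lem}

\begin{proof} Take $h$, $w_1,\dots,w_r$ and $A$ from Theorem \ref{jmx},
and let $a=A/n$. Property {\it i)} holds for any positive weights whose
first $r$ entries are at least $w_1,\dots,w_r$. It is not affected if we
translate the last $d-r$ coordinates or rescale the coordinates. It
remains to arrange {\it ii)}.

Let $V=\sum_{i\leq r}w_iz_i\partial_i$. Expanding in $z_1,\dots,z_r$, we
write $h^*\theta=\sum_s\beta_s$, where $L_V\beta_s=s\beta_s$. Let $s$ be
the lowest index with $\beta_s\neq0$. The lowest weight occurring in
$h^*(\theta\wedge(d\theta)^{n-1})$ is $A$. Hence $ns\leq A$, that is,
$s\leq a$.

Suppose that $s=a$. Then $\beta_s\wedge(d\beta_s)^{n-1}\neq0$. If
$i_V\beta_s$ were zero, we would have $i_Vd\beta_s=s\beta_s$, and so
$i_V(\beta_s\wedge(d\beta_s)^{n-1})=0$. This is impossible for a
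non-zero form of top degree. Thus $i_V\beta_s\neq0$. After a translation
of the last $d-r$ coordinates, its Taylor series contains a monomial in
$z_1,\dots,z_r$ alone, of weight $a$. We put $w_j=1$ for $j>r$. Since
$G-i_Vh^*\theta$ lies in the ideal $(z_{r+1},\dots,z_d)$, this monomial
occurs in $G$.

Suppose that $s<a$. After a translation, the Taylor series of $\beta_s$
contains a term $z^mdz_j$, where $z^m$ involves only $z_1,\dots,z_r$.
The coefficient of $z^mz_j$ in $G$ is then a non-zero linear function of
the $d$ weights. We add a small generic vector with positive entries to
$(w_1,\dots,w_r,0,\dots,0)$. For the new weights the monomial $z^mz_j$
occurs in $G$, and its weight is close to $s$, hence less than $a$.
\end{proof}

\begin{prop}\label{key} If $c_0<\infty$, then $\lct_q(\psi_{c_0+1})>n$
at every point $q\in P$.
\end{prop}

\begin{proof} Suppose not, and apply Lemma \ref{monomial} to
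$\psi_{c_0+1}$. For $c>0$, let $m_c(\tau)$ be the mean of
$\psi_c\circ h$ over $\mathbb T_\tau$. It is finite. As a function of
$\tau$ it is convex and non-increasing, and as a function of $c$ it is
concave. Hence
$$
\nu(c)=-\lim_{\tau\to\infty}m_c(\tau)/\tau
$$
is a finite convex function on $(0,\infty)$. It vanishes for $c<c_0$,
where $\psi_c$ is smooth, and by continuity $\nu(c_0)=0$. By Lemma
\ref{monomial} {\it i)}, $\nu(c_0+1)\geq a$. Convexity gives
\begin{equation}\label{slope}
\nu(c)\geq a(c-c_0),\quad\forall\, c\geq c_0+1 .
\end{equation}
The function $\Sigma(\tau)=m_{c_0}(0)-m_{c_0}(\tau)$ is non-negative and
non-decreasing. Since $\nu(c_0)=0$, it is $o(\tau)$.

From now on $c\geq c_0+1$, and $C$, $\delta$ denote positive constants
independent of $c$ and $\tau$. For $t\in\mathbb T_0$ consider the
holomorphic curve
$$
x\mapsto h(t_1e^{-w_1x},\dots,t_de^{-w_dx}),\quad \operatorname{Re}x>0 .
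$$
For almost every $t$ the restriction of $\psi_c$ to this curve is
subharmonic. By (\ref{contact-bound}), its Laplacian is at least
$e^{2\tilde u_c}|G|^2/(2c)$ over the open set $O_c$. The complement of
$h^{-1}(O_c)$ is pluripolar by Lemma \ref{potentials} {\it i)}, so it
has measure zero in each torus $\mathbb T_\tau$. We average over $t$ and
use (\ref{tangent}), with $b=c_0$, and Jensen's inequality. In the sense
of distributions, we obtain
\begin{equation}\label{second}
m_c''(\tau)\geq\frac1{2c}\exp\Big(2\,\frac{m_{c_0}(\tau)-m_c(\tau)}{c-c_0}
+2N(\tau)\Big),
\end{equation}
where $N(\tau)$ is the mean of $\log|G|$ over $\mathbb T_\tau$.

Let $a_0\leq a$ be the lowest weight of a monomial of $G$. As
$\tau\to\infty$, the functions
$e^{a_0\tau}G(e^{-w_1\tau}z_1,\dots,e^{-w_d\tau}z_d)$ converge to a
non-zero polynomial, locally uniformly on $\mathbb C^d$. Hence
$N(\tau)+a_0\tau$ has a finite limit, and $N(\tau)\geq-a\tau-C$. By
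concavity in $c$, we also have $(m_{c_0}(0)-m_c(0))/(c-c_0)\geq-C$. Put
$$
y(\tau)=\frac{m_c(0)-m_c(\tau)}{c-c_0}-a\tau .
$$
This function is concave and $y(0)=0$. By (\ref{slope}) it is
non-decreasing. Inequality (\ref{second}) gives
\begin{equation}\label{liouville}
-y''\geq\frac\delta{c^2}\exp\Big(2y-\frac{2\Sigma}{c-c_0}\Big).
\end{equation}

We now let $L>0$ and choose $c=c_0+1+\Sigma(2L)$. Then
$\Sigma\leq c-c_0$ on $[0,2L]$. We integrate (\ref{liouville}) over
$(L,2L)$ and use the monotonicity and concavity of $y$. With $y'$ the
right derivative, we find
$$
y(L)\geq Ly'(L)\geq\delta e^{-2}\,\frac{L^2}{c^2}\,e^{2y(L)} .
$$
Since $ye^{-2y}\leq1$, it follows that $L\leq C(c_0+1+\Sigma(2L))$ for
all $L$. This contradicts $\Sigma(\tau)=o(\tau)$.
\end{proof}

\subsection{Properness and nefness}

We are ready to prove the main result of the paper.

\begin{thm}\label{main-thm} A Feix--Kaledin domain over a compact
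K\"ahler manifold $M$ is complete if and only if its moment map $\mu$ is
a proper map to $[0,\infty)$. In this case the tangent bundle of $M$ is
nef.
\end{thm}

\begin{proof} By Corollary \ref{lipschitz}, properness implies
completeness, and a complete domain is all of $T^*M$. Suppose that the
domain is complete and that $c_0<\infty$. Let $b=c_0+1$.

Since $\operatorname{div}\mathcal E=2n$, the Riemannian measure of
$X\setminus M$ is $e^{2nu}du\,d\vartheta\,dV$, where $\vartheta$ is the
angle on the fibres of $p$ and $dV$ is a smooth volume form on $P$. By
Proposition \ref{key} and the compactness of $P$, there is $\lambda>n$
with $\int_Pe^{-2\lambda\varphi_b}dV<\infty$. Choose $c\in(c_0,b)$ so
close to $c_0$ that $2\lambda(b-c)=2n+\varepsilon$ with $\varepsilon>0$.
By (\ref{tangent}), we have $(b-c)u_c\leq\sup\varphi_c-\varphi_b$ on the
set $O_c$, which has full measure. Hence $e^{(2n+\varepsilon)u_c}$ is
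integrable, and
\begin{equation}\label{decay}
\vol\{\mu<c,\ u>t\}\leq C\int_{\{u_c>t\}}e^{2nu_c}dV\leq Ce^{-\varepsilon t}.
\end{equation}

Let $\mu(v)<c$ and $u(v)>0$. The ray from the compact set $\{u=0\}$ to
$v$ has length
$$
\int_0^{u(v)}\sqrt F\,du\leq\Big(u(v)\int_0^{u(v)}F\,du\Big)^{1/2}
\leq\sqrt{c\,u(v)} .
$$
Together with (\ref{decay}), this gives $\varepsilon'>0$ such that, for
large $L$,
\begin{equation}\label{gauss}
\vol\{\mu<c,\ \operatorname{dist}(\cdot,M)>L\}\leq Ce^{-\varepsilon'L^2}.
\end{equation}

By the definition of $c_0$, there is a ray on which $\mu\leq c_0$. By
completeness, it contains a point $x_L$ at any given distance $L$ from
$M$. Let $r_0=\sqrt{2c}-\sqrt{2c_0}$. By Corollary \ref{lipschitz}, the
ball $B(x_L,r_0)$ lies in $\{\mu<c\}$. On the other hand, $X$ is
Ricci-flat and $B(x_L,L+1)$ contains a unit ball centred on the compact
manifold $M$. The Bishop--Gromov inequality gives
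$\vol B(x_L,r_0)\geq C^{-1}L^{-4n}$ for large $L$. This contradicts
(\ref{gauss}). Hence $c_0=\infty$ and $\mu$ is proper.

The last step is Bielawski's observation (see \cite{abasheva}). For
every $c>0$ we now have $O_c=P$. By Lemma \ref{potentials} {\it ii)},
$[\zeta]+[\omega_M]/c$ is a K\"ahler class on $P$. Letting $c\to\infty$,
we see that $TM$ is nef.
\end{proof}

\begin{cor}\label{classification} Let $M$ be a compact K\"ahler manifold
with a complete Feix--Kaledin domain. Then its universal cover is
holomorphically isometric to $\mathbb C^k\times N$, where $\mathbb C^k$
is flat and $N$ is a Fano manifold (or a point) with nef tangent bundle
and $H\geq0$.

In particular, let $n\leq5$, or let $n$ be any dimension in which the
Campana--Peternell conjecture holds. A compact simply connected complex
$n$-fold has a K\"ahler metric with a complete Feix--Kaledin domain if
and only if it is a flag manifold.
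\end{cor}

\begin{proof} By Theorem \ref{curvature}, $H\geq0$ on $M$. Matsumura
(Theorem 1.1 and Remark 1.2 of \cite{matsumura}) proved that a compact
K\"ahler manifold with $H\geq0$ is a fibre bundle with a rationally
connected projective fibre $N$, and that its universal cover is
holomorphically isometric to $\mathbb C^k\times N$. The bundle $TN$ is a
direct summand of $TM|_N$, so it is nef by Theorem \ref{main-thm}. A
simply connected compact K\"ahler manifold with nef tangent bundle is
Fano \cite{dps}. In dimension at most five, a Fano manifold with nef
tangent bundle is a flag manifold (see \cite{kanemitsu} and the
references there). Conversely, the complete metrics of
\cite{biquard,kovalev} on cotangent manifolds of flag manifolds are
invariant under the circle action.
\end{proof}

\begin{rem}{\rm A proof of the Campana--Peternell conjecture in
dimension six is given in the preprint \cite{openai}. It extends the
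second statement of Corollary \ref{classification} to $n=6$.}
\end{rem}

\section{Riemann surfaces}\label{curves}

For $n=1$ the previous results determine the metric. Let $m\geq0$,
$b>0$ and $x_\pm=(0,0,\pm b)\in\mathbb R^3$. We denote by $X_{m,b}$ the
Gibbons--Hawking space with harmonic function
$$
V(x)=m+\frac1{2|x-x_+|}+\frac1{2|x-x_-|}.
$$
It is an Eguchi--Hanson space for $m=0$ and a two-centre Taub--NUT space
for $m>0$. Over the segment from $x_-$ to $x_+$ lies a holomorphic
sphere, with metric
\begin{equation}\label{spheres}
\Big(m+\frac b{b^2-z^2}\Big)dz^2+\Big(m+\frac b{b^2-z^2}\Big)^{-1}d\vartheta^2,
\quad |z|<b .
\end{equation}
These classical spaces are complete Feix--Kaledin domains over the
spheres (\ref{spheres}), with
$\mu=\frac m2(x_1^2+x_2^2)+\frac12(|x-x_+|+|x-x_-|)-b$.

\begin{thm}\label{dim-one} Let $X$ be a complete Feix--Kaledin domain
over a compact Riemann surface $M$. Then either $M$ is a flat torus and
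$X$ is flat, or $X$ is isometric to some $X_{m,b}$ and $M$ is the sphere
(\ref{spheres}).
\end{thm}

\begin{proof} By Theorem \ref{curvature} and the Gauss--Bonnet formula,
$M$ is a flat torus or a sphere. In the first case $X$ is flat, by the
uniqueness of the germ and by analyticity. Assume that $M$ is a sphere.
We show first that $\int_X|R|^2<\infty$.

By Theorem \ref{main-thm}, $\mu$ is proper. For $c\geq1$ the coarea
formula gives
$$
\vol\{\mu\leq c\}=2\pi\int_0^c\Big(\int_P\omega_t\Big)dt\leq Cc^2 .
$$
Fix a smooth function $f_1\geq0$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and put $f_c(y)=f_1(y/c)$. The trace of (\ref{killing}) is
$\Delta F=2|S|^2$. Since $F\leq2\mu$, integration by parts yields
\begin{equation}\label{hessian-mass}
2\int_Xf_c(\mu)|S|^2=\int_XF\big(f_c''(\mu)F+2f_c'(\mu)\big)\leq Cc^2 .
\end{equation}

Let $B=\nabla\xi=IS$ and $d_\xi=d-i_\xi$. By (\ref{killing}), $\nabla
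B=-i_\xi R$. This relation, the Bianchi identity and
$i_\xi\omega_I=-d\mu$ show that the invariant forms
$$
-\operatorname{tr}(R-B)^2,\quad
f_c(\mu)-f_c'(\mu)\,\omega_I+\tfrac12f_c''(\mu)\,\omega_I^2
$$
are $d_\xi$-closed. Their product has compact support, and near the
fixed set $M$ it does not depend on $c$. By the localization formula
\cite{bv}, its integral does not depend on $c$. The curvature is
anti-self-dual, so $R\wedge\omega_I=0$ and the top-degree part of the
product is $-f_c(\mu)|R|^2+f_c''(\mu)|S|^2$ times the volume form.
Therefore, using (\ref{hessian-mass}) with $2c$ in place of $c$,
$$
\int_Xf_c(\mu)|R|^2\leq C+\frac C{c^2}\int_{\{\mu\leq2c\}}|S|^2\leq C' .
$$
Letting $c\to\infty$, we obtain $\int_X|R|^2<\infty$.

Sun and Zhang \cite{sz} proved that a complete non-flat hyper-K\"ahler
four-manifold with $\int|R|^2<\infty$ is of type ALE, ALF, ALG, ALH,
ALG$^*$ or ALH$^*$. In the last four cases the fundamental group of the
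end is infinite. For an ALF end of dihedral type it is infinite or has
order divisible by four. The end of $T^*S^2$ has fundamental group
$\mathbb Z_2$. Hence $X$ is ALE, or ALF of cyclic type, with this group.
The first case consists of the Eguchi--Hanson spaces \cite{kronheimer}
and the second of the two-centre Taub--NUT spaces \cite{minerbe,cc}.
Thus $X=X_{m,b}$.

Both $M$ and the sphere (\ref{spheres}) are calibrated and, suitably
oriented, represent the same generator of $H_2(X,\mathbb Z)$. They have
equal area, so both are $I$-holomorphic. Their intersection number is
$-2$, so they coincide.
\end{proof}

\begin{rem}{\rm The metrics (\ref{spheres}) are rotationally symmetric.
Hence a triaxial ellipsoid, although real-analytic and positively
curved, has no complete Feix--Kaledin domain. Positive bisectional
curvature is therefore not sufficient for completeness, contrary to the
suggestion in the introduction of \cite{gw}.}
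\end{rem}

\end{document}
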